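\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Hl}{\mathcal{H}_{\bla}}
\newcommand{\pr}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Mass}{\mathbb{M}}
\newcommand{\cur}[1]{[\![#1]\!]}

\title{An Angle Criterion for Area-Minimizing Generalized Helicoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Positive slopes $\bla=(\lambda_1,\ldots,\lambda_k)$ determine the generalized helicoid
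\[
 \Hl=\bigl\{(u_1e^{i\lambda_1s},\ldots,u_ke^{i\lambda_ks},s):u\in\R^k,\ s\in\R\bigr\}\subset\R^{2k+1}.
\]
Tsai, Tsui, Wan and Wang proved that for equal slopes it is area-minimizing exactly when $k\geq4$ is even. We treat unequal slopes.

We show that an angle inequality between the rulings is necessary for area minimization. If every slope has multiplicity at least six, the same inequality, with each multiplicity lowered by two, is sufficient. Some loss is unavoidable: we exhibit stable helicoids that satisfy the necessary inequality and do not minimize area. For fixed values of the slopes and large multiplicities we obtain a complete classification: $\Hl$ is area-minimizing if and only if $\frac12\sum\lambda_j$ is an integer combination of the slopes.

A second calibration shows that the entire minimal graphs obtained by taking the slopes in equal pairs are area-minimizing whenever $\sum\lambda_j\geq80\max\lambda_j$. Finally, $\Hl$ is stable whenever $\sum\lambda_j^2\geq3\max\lambda_j^2$, and the constant $3$ is optimal for every $k\geq3$.
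\end{abstract}

\maketitle

\section{Introduction}

The classical helicoid is swept out by a line under a screw motion of $\R^3$. Moving a $k$-plane by a screw motion of $\R^{2k+1}$ produces the generalized helicoids, which arise in the classification of ruled minimal submanifolds by Barbosa, Dajczer and Jorge \cite{BDJ} and in Bryant's work on austere submanifolds \cite{Bryant}. For $\bla\in(0,\infty)^k$ and $\Lambda=\operatorname{diag}(\bla)$, the helicoid $\Hl$ is parametrized and oriented by
\begin{equation}\label{eq:F}
 F(u,s)=\bigl(e^{i\Lambda s}u,\,s\bigr)\in\C^k\times\R,\qquad (u,s)\in\R^k\times\R .
\end{equation}
Its volume element is $\sqrt{1+|\Lambda u|^2}\,du\,ds$. We call it \emph{area-minimizing} if each compact piece has least mass among integral currents with the same boundary.

For $k=1$ the helicoid is not even stable \cite{dCP,FCS}. Tsai, Tsui, Wan and Wang \cite{TTWW} recently showed that the helicoid $H_k$ with $\bla=(1,\ldots,1)$ is stable precisely for $k\geq3$, and area-minimizing precisely for even $k\geq4$. For unequal slopes they found stable and unstable regions, and observed that integer slopes with odd sum never give a minimizer. To our knowledge, no area-minimizing helicoid with unequal positive slopes was known.

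Our first main theorem identifies the quantity behind their parity condition. Let $\mu=(\mu_1,\ldots,\mu_\ell)$ be the distinct slopes and $\bk=(k_1,\ldots,k_\ell)$ their multiplicities. For $\bc\in(0,\infty)^\ell$, put
\begin{equation}\label{eq:Delta}
 \Delta(\bc)=\inf\Bigl\{\sum_{j=1}^\ell c_j\,|\mu_js-\pi n_j|\ :\ s\in\R,\ n\in\Z^\ell,\ \bk\cdot n\text{ odd}\Bigr\},
\end{equation}
with $\inf\varnothing=\infty$. Thus $\Delta(\bk)$ measures, as a sum of $k$ angles, how close one ruling comes to another ruling with reversed orientation. Write $\bk-2=(k_1-2,\ldots,k_\ell-2)$.

\begin{theorem}\label{thm:angle}
Let $\bla\in(0,\infty)^k$.
\begin{enumerate}
\item If $\Hl$ is area-minimizing, then $\Delta(\bk)\geq\pi$.
\item If every $k_j\geq6$ and $\Delta(\bk-2)\geq\pi$, then $\Hl$ is area-minimizing.
\end{enumerate}
\end{theorem}

Since $\Delta(\bk-2)\geq(1-2/\min_jk_j)\,\Delta(\bk)$, the threshold $\pi$ is asymptotically exact. For $H_k$, the infimum is $0$ when $k$ is odd and $\infty$ when $k$ is even, so the theorem contains \cite[Theorem 1.2]{TTWW} apart from the case $k=4$.

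Part (1) is deduced from the angle criterion for pairs of planes of Lawlor \cite{LawlorAngle} and Nance \cite{Nance}. Part (2) uses vanishing calibrations, as introduced by Lawlor \cite{LawlorCriterion} and applied to determinantal cones by Kerckhove and Lawlor \cite{KL}; see \cite{CJZ} for the completed classification of those cones. Within each eigenspace of $\Lambda$ we use the retraction of \cite[Section 4]{TTWW}. The new ingredient is a second retraction, which couples the eigenspaces and makes the form vanish between sheets of opposite orientation.

For large multiplicities the two conditions coincide, and we obtain a parity theorem for arbitrary values of the slopes.

\begin{corollary}\label{cor:parity}
For each $\mu$ there is a number $k_0$ such that, whenever all $k_j\geq k_0$, the helicoid $\Hl$ is area-minimizing if and only if
\begin{equation}\label{eq:parity}
 \tfrac12(\lambda_1+\cdots+\lambda_k)\in\Z\mu_1+\cdots+\Z\mu_\ell .
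\end{equation}
One may take $k_0=6$ if $\mu=(1,2,\ldots,\ell)$ or if the $\mu_j$ are rationally independent. Condition \eqref{eq:parity} is necessary for all multiplicities.
\end{corollary}

In particular, there are minimizers with $k$ odd: take the slope $1$ six times and the slope $2$ seven times.

Our second main theorem allows multiplicities as low as two. When all $k_j$ are even, $\Hl$ is one of the entire minimal graphs constructed in \cite{TTWWgraphs}. The relevant parameter is then
\[
 N(\bla)=\frac{\lambda_1+\cdots+\lambda_k}{\max_j\lambda_j},
\]
which equals $k$ for $H_k$.

\begin{theorem}\label{thm:pairs}
Suppose that all multiplicities are even. If $N(\bla)\geq80$, then $\Hl$ is area-minimizing. If $N(\bla)\leq2+\epsilon_0$, where $\epsilon_0>0$ is an absolute constant, then $\Hl$ is unstable.
\end{theorem}

Both constants are independent of $k$, and the slopes may be of very different sizes. The calibration is a perturbation of a product of K\"ahler forms. Its comass is controlled by a quantitative Wirtinger-type inequality whose constant does not depend on the dimension.

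\begin{corollary}\label{cor:generic}
Suppose that the $\mu_j$ are rationally independent and $N(\bla)\geq80$. Then $\Hl$ is area-minimizing if and only if all $k_j$ are even, and this holds if and only if $\Hl$ is an entire graph.
\end{corollary}

These results suggest that $\Delta(\bk)\geq\pi$ might characterize area minimization among stable helicoids, or at least when $N(\bla)$ is large. This is false.

\begin{theorem}\label{thm:borderline}
Let $p,q\geq3$ be coprime integers, $\mu=(p,q)$ and $\bk=(q,p)$. Then $\Hl$ is stable, $\Delta(\bk)=\pi$ and $N(\bla)=2\min(p,q)$, but $\Hl$ is not area-minimizing.
\end{theorem}

Hence $\bk-2$ cannot be replaced by $\bk$ in Theorem \ref{thm:angle}(2). The stability assertion comes from the following extension of the stability theorem for $H_k$.

\begin{theorem}\label{thm:stability}
If $\lambda_1^2+\cdots+\lambda_k^2\geq3\max_j\lambda_j^2$, then $\Hl$ is stable. For no $k\geq3$ can the constant $3$ be lowered.
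\end{theorem}

For example, this covers $\bla=(1,1,1,t)$ for all $0<t\leq1$, which \cite[Theorem 7.1]{TTWW} does not when $t$ is small. Table \ref{tab} displays the results on area minimization for two slopes.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llc}
\hline
\textbf{Parity} & \textbf{Size} & \textbf{Area-minimizing}\\
\hline
$k_1p+k_2q$ odd & any & No\\
$k_1,k_2$ even & any & Yes\\
$(k_1,k_2)\equiv(q,p)\bmod2$ & $k_1<q$ or $k_2<p$ & No\\
 & $k_1=q$ and $k_2=p$ & No\\
 & $k_1>q$ and $k_2>p$ & Yes\\
 & otherwise & undecided\\
\hline
\end{tabular}
\medskip
\caption{Coprime integer slopes $p\neq q$ with multiplicities $k_1,k_2\geq6$}
\label{tab}
\end{table}

We do not obtain a classification for all $\bla$. Apart from Theorem \ref{thm:borderline}, the range $\Delta(\bk-2)<\pi\leq\Delta(\bk)$ remains open. When some multiplicity is below six, our only sufficient condition is Theorem \ref{thm:pairs}, and we have not tried to optimize its constant.

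Section \ref{sec:stability} contains the results on stability. The two calibrations are constructed in Sections \ref{sec:six} and \ref{sec:pairs}. Section \ref{sec:competitors} gives the competitors for Theorem \ref{thm:angle}(1) and Theorem \ref{thm:borderline}. Section \ref{sec:parity} evaluates $\Delta$ and proves the corollaries.

\section{Stability for unequal slopes}\label{sec:stability}

We use three results of \cite{TTWW}. First, by \cite[Proposition 2.2]{TTWW}, $\Hl$ is stable if and only if
\[
 q_{\bla}[f]=\int_{\R^k}h\Bigl(|\nabla f|^2+|\nabla(\Lambda u\cdot f)|^2-\frac{3|\Lambda f|^2}{h^2}\Bigr)du\geq0,
 \qquad h^2=1+|\Lambda u|^2,
\]
for all $f\in C_c^\infty(\R^k;\R^k)$. Second, $q_{(1,1,1)}$ is nonnegative and $q_{(1,1)}$ is not \cite[Theorem 1.1]{TTWW}. Third, three slopes that are not all equal give an unstable helicoid, and instability persists when sufficiently small slopes are adjoined \cite[Remark 7.4 and Proposition 7.6]{TTWW}.

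\begin{proof}[Proof of Theorem \ref{thm:stability}]
In the variables $x=\Lambda u$, the form $q_{\bla}$ is a positive multiple of $\sum_j\lambda_j^2I_j$, where
\[
 I_j=\int_{\R^k}h\Bigl(|\pr_jf|^2+|\pr_j(x\cdot f)|^2-\frac{3(f^j)^2}{h^2}\Bigr)dx,\qquad h^2=1+|x|^2 .
\]
We claim that any three of the $I_j$ have nonnegative sum. Write $x=(x',x'')$ and $f=(f',f'')$, with the primed components corresponding to the three chosen indices. Fix $x''$ and put $c^2=1+|x''|^2$. The inner product of $(f'',x\cdot f)$ with the fixed unit vector $(-x'',1)/c$ is $x'\cdot f'/c$. For each chosen $j$ it follows that
\[
 |\pr_jf|^2+|\pr_j(x\cdot f)|^2\geq|\pr_jf'|^2+c^{-2}|\pr_j(x'\cdot f')|^2 .
\]
After the substitution $x'=cy$, the sum of the three integrals over $x'$ is therefore at least $c^2q_{(1,1,1)}[f'(c\,\cdot\,,x'')]\geq0$. This proves the claim.

The vertices of the polytope $\{a\in[0,1]^k:\sum a_j=3\}$ are the indicator vectors of three-element sets. By hypothesis, a positive multiple of $(\lambda_1^2,\ldots,\lambda_k^2)$ lies in this polytope, so $q_{\bla}\geq0$. Optimality follows by applying the third quoted result to $(1,1,t)$ with $t\uparrow1$.
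\end{proof}

\begin{proof}[Proof of the instability in Theorem \ref{thm:pairs}]
Multiplying $\bla$ by a constant dilates $\Hl$, so let $\bla=(1,1,\lambda_3,\ldots,\lambda_k)$ with $\max\lambda_j=1$. Put $\nu=N(\bla)-2$; we may assume $0<\nu\leq1$. Fix $f$ with $q_{(1,1)}[f]<0$. For $v=(v_3,\ldots,v_k)$, let $\chi^2$ be the probability density proportional to $\exp(-\frac{\sqrt\nu}2\sum\lambda_jv_j^2)$, and let $\varrho=\sum\lambda_j^2v_j^2$. Then
\[
 \int\varrho\chi^2=\sqrt\nu,\qquad\int\varrho^2\chi^2\leq3\nu,\qquad|\nabla\chi|^2=\frac\nu4\varrho\chi^2 .
\]
With $h_0^2=1+u_1^2+u_2^2$, we have $h\leq h_0+\varrho$ and $h^{-1}\geq h_0^{-1}-\varrho$. Hence
\[
 q_{\bla}\bigl[(\chi(v)f(u_1,u_2),0)\bigr]\leq q_{(1,1)}[f]+C\sqrt\nu,
\]
where $C$ depends only on $f$. This is negative when $\nu$ is below an absolute constant, and it stays negative if $\chi$ is cut off far enough out.
\end{proof}

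\section{Calibration for multiplicities at least six}\label{sec:six}

In this section all $k_j\geq6$, and $c_j=k_j-2$. We write $\C^k=\C^{k_1}\times\cdots\times\C^{k_\ell}$ and denote the last coordinate of $\R^{2k+1}$ by $z$. The Euclidean norm $|\cdot|$ of a form bounds its comass $\|\cdot\|_*$.

\subsection{Adapted coordinates}

We recall the coordinates of \cite[Section 4.1]{TTWW}. A point $\zeta\in\C^n$ with $\zeta\cdot\zeta=\sum\zeta_a^2\neq0$ can be written as
\[
 \zeta=\rho e^{is}(\cos t\,w+i\sin t\,v),\qquad\rho>0,\quad0\leq t<\tfrac\pi4,
\]
with $w,v\in\R^n$ orthonormal. The function $r=\rho\cos2t=|\zeta\cdot\zeta|/|\zeta|$ extends continuously to $\C^n$. On $\{r>0\}$ it is smooth, and $(s,w)$ is locally smooth and determined up to iterates of $(s,w)\mapsto(s+\pi,-w)$. Let $\Theta$ be the pullback by $w$ of the volume form of $S^{n-1}$. This substitution multiplies $\Theta$ by $(-1)^n$.

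For $t>0$, put $\tau=\langle dw,v\rangle$. The Euclidean metric is
\begin{equation}\label{eq:metric}
\begin{split}
 d\rho^2+\rho^2\bigl[&dt^2+(ds-\sin2t\;\tau)^2+\cos^22t\;\tau^2\\
 &+\cos^2t\,|dw-v\tau|^2+\sin^2t\,|dv+w\tau|^2\bigr].
\end{split}
\end{equation}
We use these coordinates on each factor $\C^{k_j}$, with a subscript $j$.

\begin{lemma}\label{lem:reduce}
Let $\beta$ be a form in the differentials $dr_j,ds_j,dz$, and let $|\beta|_0$ be its norm when $dr_j$, $r_jds_j$, $dz$ are declared orthonormal. Then
\[
 \Bigl|\,\bigwedge_jr_j^{k_j-1}\Theta_j\wedge\beta\,\Bigr|\leq|\beta|_0 .
\]
\end{lemma}

\begin{proof}
By continuity we may assume that all $t_j>0$. Consider one factor, and put $C=\cos2t$. By \eqref{eq:metric},
\[
 |dr|^2=4-3C^2\geq1,\qquad|r^{n-1}\Theta|=(C/\cos t)^{n-2}.
\]
As $\cos^2t=(1+C)/2\geq\sqrt C$ and $n\geq6$, we recover the inequality of \cite[Lemma 4.2]{TTWW}:
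\begin{equation}\label{eq:trig}
 |r^{n-1}\Theta|^2\,|dr|^2\leq C^6(4-3C^2)\leq1 .
\end{equation}
Since $\tau$ is a factor of $\Theta$, we may replace $r\,ds$ in $\beta$ by $r(ds-\sin2t\,\tau)$, which has length $C\leq1$. These modified one-forms, the $dr_j$ and $dz$ are orthogonal to each other and to the factors of all $\Theta_j$. The modified $\beta$ thus has norm at most $|\beta|_0\prod_j|dr_j|$, and \eqref{eq:trig} finishes the proof.
\end{proof}

\subsection{The calibration}

Let $\psi:\R^\ell\to[-1,1]$ be a smooth function such that, for each $j$,
\begin{equation}\label{eq:psi}
 \psi(\,\cdot+\pi e_j)=(-1)^{k_j}\psi,\qquad(\pr_j\psi)^2\leq c_j^2(1-\psi^2).
\end{equation}
We evaluate $\psi$ at $(s_1,\ldots,s_\ell)$. Then $|\psi|$ is well defined where all $r_j>0$. Let $\mathcal U\subset\R^{2k+1}$ be the open set on which all $r_j>0$ and $\psi\neq0$. Put
\[
 V(r)=\prod_jr_j^{c_j},\qquad S(r)=\sum_j\frac{c_j^2}{r_j^2}.
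\]
Define $R=(R_1,\ldots,R_\ell):\mathcal U\to(0,\infty)^\ell$ by
\begin{equation}\label{eq:R}
 R_j^2=r_j^2-c_jy,\qquad V(R)=|\psi|\,V(r).
\end{equation}
As $y$ increases from $0$ to $\min r_j^2/c_j$, the value $V(R)$ decreases from $V(r)$ to $0$ with negative derivative. So \eqref{eq:R} determines a smooth function $y\geq0$, and $R_j\leq r_j$. The idea of preserving the differences of the $r_j^2/c_j$ is borrowed from the torus-invariant special Lagrangians of \cite[Section III.3]{HL}.

\begin{proposition}\label{prop:six}
Let $\chi\in C_c^\infty((0,\infty)^\ell)$ with $0\leq\chi\leq1$. On $\mathcal U$ set
\[
 \xi=\chi(R)\operatorname{sgn}(\psi)\bigwedge_j\bigl(R_j^{k_j-1}dR_j\wedge\Theta_j\bigr)\wedge\nu,
 \qquad
 \nu=\frac{dz+\sum_j\mu_jR_j^2\,ds_j}{\sqrt{1+\sum_j\mu_j^2R_j^2}},
\]
and set $\xi=0$ elsewhere. Then $\xi$ is a smooth closed form on $\R^{2k+1}$, and $|\xi|\leq1$.
\end{proposition}

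\begin{proof}
\emph{Step 1: smoothness and closedness.}
Under $(s_j,w_j)\mapsto(s_j+\pi,-w_j)$, both $\Theta_j$ and $\psi$ are multiplied by $(-1)^{k_j}$, so $\xi$ is well defined. There is $\epsilon>0$ such that $R\in\operatorname{supp}\chi$ forces $r_j\geq\epsilon$ and $|\psi|V(r)\geq\epsilon$. Hence $\{R\in\operatorname{supp}\chi\}$ is closed in $\R^{2k+1}$, and the extension by zero is smooth. The form is closed because $d\Theta_j=0$, its coefficients locally depend only on $R$, and it contains the factor $dR_1\wedge\cdots\wedge dR_\ell$.

\smallskip\noindent\emph{Step 2: the Jacobian of the retraction.}
Consider
\[
 \alpha=\sum_j(-1)^{j-1}c_j\bigwedge_{l\neq j}r_l\,dr_l
 =c_1\bigwedge_{j\geq2}\Bigl(r_j\,dr_j-\frac{c_j}{c_1}r_1\,dr_1\Bigr).
\]
The first expression gives
\begin{equation}\label{eq:alpha}
 dV(r)\wedge\alpha=S(r)\bigwedge_jr_j^{k_j-1}dr_j,\qquad|\alpha|_0^2=S(r)\prod_jr_j^2 .
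\end{equation}
The second shows that $\alpha$ is unchanged when $r$ is replaced by $R$. Applying the first identity of \eqref{eq:alpha} to $R$ and using \eqref{eq:R}, we find
\[
 \operatorname{sgn}(\psi)\bigwedge_jR_j^{k_j-1}dR_j=\frac{\psi\,dV(r)\wedge\alpha+V(r)\,d\psi\wedge\alpha}{S(R)} .
\]
The two terms in the numerator are orthogonal for $|\cdot|_0$, since $d\psi$ involves only the $ds_j$. By \eqref{eq:psi}, $|d\psi|_0^2=\sum_j(\pr_j\psi)^2/r_j^2\leq(1-\psi^2)S(r)$. Therefore
\begin{equation}\label{eq:jac}
 \Bigl|\bigwedge_jR_j^{k_j-1}dR_j\Bigr|_0\leq\frac{S(r)}{S(R)}\prod_jr_j^{k_j-1}\leq\prod_jr_j^{k_j-1}.
\end{equation}

\smallskip\noindent\emph{Step 3: the norm.}
Because $R_j\leq r_j$,
\[
 |\nu|_0^2=\frac{1+\sum_j\mu_j^2R_j^4/r_j^2}{1+\sum_j\mu_j^2R_j^2}\leq1 .
\]
Together with \eqref{eq:jac}, this shows that $\beta=\prod_jr_j^{1-k_j}\bigwedge_jR_j^{k_j-1}dR_j\wedge\nu$ satisfies $|\beta|_0\leq1$. Lemma \ref{lem:reduce} now gives $|\xi|\leq1$.
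\end{proof}

\subsection{The angle condition and area minimization}

\begin{proof}[Proof of Theorem \ref{thm:angle}(2)]
Give $\R^\ell$ the norm $\|x\|=\sum_jc_j|x_j|$. Let $A_+$ and $A_-$ be the unions of the lines $\R\mu+\pi n$ over $n\in\Z^\ell$ with $\bk\cdot n$ even and odd, respectively. Their distance is $\Delta(\bk-2)\geq\pi$. Put
\[
 \phi_\pm=\max\bigl\{0,\tfrac\pi2-\dist(\cdot,A_\pm)\bigr\},\qquad\phi=\phi_+-\phi_- .
\]
If $\phi_+(x)>0$ and $\phi_-(x')>0$, the triangle inequality gives $\phi_+(x)+\phi_-(x')\leq\|x-x'\|$. Thus $\phi_+$ and $\phi_-$ are never both positive, $\phi$ is $1$-Lipschitz, and $\phi(0)=\pi/2$. Moreover, $\phi$ is invariant under translations along $\mu$, and $\phi(\,\cdot+\pi e_j)=(-1)^{k_j}\phi$.

A mollification $\phi_\epsilon$ has the same symmetries and satisfies $|\pr_j\phi_\epsilon|\leq c_j$. Hence $\psi=\sin\phi_\epsilon$ satisfies \eqref{eq:psi}. Let $\xi_\epsilon$ be the corresponding form of Proposition \ref{prop:six}.

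Write $u=(u_1,\ldots,u_\ell)$ with $u_j\in\R^{k_j}$. At a point $F(u,s)$ with all $u_j\neq0$, we may take $r_j=|u_j|$, $w_j=u_j/|u_j|$ and $s_j=\mu_js$. Along $\Hl$ the function $\psi$ is then the constant $\sin\phi_\epsilon(0)$, which tends to $1$. The solution $R$ of \eqref{eq:R} depends smoothly on $r$ and on this constant, and equals $r$ when the constant is $1$. So, almost everywhere on $\Hl$,
\[
 F^*\xi_\epsilon\longrightarrow\chi(r)\sqrt{1+|\Lambda u|^2}\,du\wedge ds .
\]
Let $P$ be a compact piece of $\Hl$ and $T$ an integral current with the same boundary. Since $\xi_\epsilon$ is exact and $|\xi_\epsilon|\leq1$, dominated convergence gives
\[
 \Mass(T)\geq T(\xi_\epsilon)=\int_P\xi_\epsilon\longrightarrow\int_P\chi(r)\,d\Vol .
\]
Letting $\chi\uparrow1$, we conclude that $\Mass(T)\geq\Vol(P)$.
\end{proof}

\section{Calibration for even multiplicities}\label{sec:pairs}

Let $k=2m$ and $\bla=(\gamma_1,\gamma_1,\ldots,\gamma_m,\gamma_m)$, where the $\gamma_j$ need not be distinct. After a dilation, $\max\gamma_j=1$, so that $N=N(\bla)=2\sum\gamma_j$.

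Replace the two complex coordinates $(\zeta,\zeta')$ of the $j$th pair by
\[
 a_j=\overline{(\zeta-i\zeta')}/\sqrt2,\qquad b_j=(\zeta+i\zeta')/\sqrt2 .
\]
This is a real orthogonal change of coordinates, after which
\begin{equation}\label{eq:graph}
 \Hl=\{b_j=e^{2i\gamma_jz}a_j\text{ for all }j\}\subset V_1\oplus\cdots\oplus V_m\oplus\R,\qquad V_j=\C^2\ni(a_j,b_j).
\end{equation}
Complex structures in this section refer to the new coordinates. Let $\omega_j$ be the K\"ahler form of $V_j$, and let $\Omega=\omega_1\wedge\cdots\wedge\omega_m$. On $V_j$ consider the vector fields $E_j=(a_j,b_j)$ and $K_j=(-ia_j,ib_j)$, of common length $\rho_j$. Put
\[
 E=\sum_j\gamma_jE_j,\qquad Y=\pr_z+\sum_j\gamma_jK_j,\qquad h=|Y|,\qquad\xi_0=h^{-1}\Omega\wedge Y^\flat .
\]
Up to a constant, $dK_j^\flat$ is the difference of the area forms of the two coordinate lines of $V_j$. Hence $\omega_j\wedge dK_j^\flat=0$, and each $\Omega\wedge K_j^\flat$ is closed.

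The rulings of $\Hl$ are products of complex lines. The field $E$ is tangent to them, and $Y$ is tangent to $\Hl$ and orthogonal to them. So $\xi_0$ restricts to the volume form of $\Hl$, but the factor $h^{-1}$ prevents it from being closed. We correct this with the Poincar\'e homotopy along the flow $\Phi_t$ of $E$, and add a term that lowers the comass away from $\Hl$. Set
\[
 g_j=\frac{|a_j|^2-|b_j|^2}{\rho_j},\qquad D=\sum_j\gamma_j^2g_j^2,\qquad\sigma=\frac{\sqrt D}h\leq1,\qquad G=\frac D{5Nh^3},
\]
with $g_j=0$ where $\rho_j=0$, and define
\begin{equation}\label{eq:Psi}
 \Gamma=\int_0^\infty\Phi_{-t}^*\xi_0\,dt,\qquad\Psi=\iota_E\bigl(\Gamma-G\,\Omega\wedge Y^\flat\bigr),\qquad\xi=d\Psi .
\end{equation}
The term $\iota_E\Gamma$ is an anisotropic analogue of the potential used for $H_4$ in \cite[Section 5]{TTWW}.

\begin{proposition}\label{prop:pairs}
If $N\geq80$, then $\Psi$ is of class $C^1$, $\|\xi\|_*\leq1$, and $\xi$ restricts to the volume form of $\Hl$. Hence $\Hl$ is area-minimizing.
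\end{proposition}

The proof uses Lemmas \ref{lem:gap} and \ref{lem:cousin} at the end of the section. The first of them shows in particular that $\|\Omega\|_*\leq1$. Since a contraction of a simple multivector is simple, wedging with a one-form multiplies the comass by at most the length of that one-form.

\begin{proof}
\emph{Step 1: regularity.}
The flow $\Phi_t$ multiplies $V_j$ by $e^{\gamma_jt}$. Thus
\[
 \Phi_{-t}^*\xi_0=e^{-Nt}h_t^{-1}\,\Omega\wedge Y_t^\flat,
\]
where
\[
 Y_t=\pr_z+\sum_j\gamma_je^{-2\gamma_jt}K_j,\qquad h_t^2=1+\sum_j\gamma_j^2e^{-2\gamma_jt}\rho_j^2\geq e^{-2t}h^2 .
\]
So $\Gamma$ is smooth, $\mathcal L_E\Gamma=\xi_0$, and
\begin{equation}\label{eq:dGamma}
 d\Gamma=-\int_0^\infty e^{-Nt}h_t^{-3}\,X_t^\flat\wedge Y_t^\flat\wedge\Omega\,dt,\qquad X_t=\sum_j\gamma_j^2e^{-2\gamma_jt}E_j .
\end{equation}
Each $g_j^2$ is homogeneous of degree two and smooth away from $0\in V_j$, so $G$ and $\Psi$ are $C^1$. From $|\nabla g_j|^2=4-3g_j^2/\rho_j^2$ we get $|\nabla D|\leq4\sqrt D$. We also have $|\nabla h|\leq1$, $0\leq ED\leq2D$ and $0\leq Eh\leq h$. It follows that
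\begin{equation}\label{eq:G}
 hG=\frac{\sigma^2}{5N},\qquad|EG|\leq3G,\qquad h^2|\nabla G|\leq\frac{7\sigma}{5N}.
\end{equation}

\smallskip\noindent\emph{Step 2: restriction to $\Hl$.}
By Cartan's formula,
\begin{equation}\label{eq:xi}
\begin{split}
 \xi={}&\Bigl(1-\frac{\sigma^2}5\Bigr)\xi_0-\Omega\wedge\Bigl((EG)Y+2G\sum_j\gamma_j^2K_j\Bigr)^\flat\\
 &-\iota_Ed\Gamma+\iota_E\bigl(dG\wedge\Omega\wedge Y^\flat\bigr).
\end{split}
\end{equation}
On $\Hl$ we have $\sigma=G=EG=0$. The last two terms restrict to zero because $E$ is tangent to $\Hl$ and the contracted forms have degree $k+2$. So $\xi$ and $\xi_0$ have the same restriction.

\smallskip\noindent\emph{Step 3: the comass.}
Fix a point and a unit simple $(2m+1)$-vector $\Pi$. Choose a $2m$-plane $\Pi'\subset\Pi$ orthogonal to $Y$, with orthogonal projection $P$. Write $|\Omega(\Pi')|=1-\delta^2$, where $0\leq\delta\leq1$. Then $|\xi_0(\Pi)|\leq1-\delta^2$. Lemma \ref{lem:gap} provides complex lines $L_j\subset V_j$ such that the projection $P_0$ onto $\bigoplus L_j$ satisfies
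\[
 \epsilon:=\|P-P_0\|\leq\sqrt5\,\delta .
\]

\emph{(a) Position of the vector fields.}
The vectors $E$, $X_t$, $Y_t$ have length at most $h$. Since $PY=0$,
\begin{equation}\label{eq:P0Y}
 \sum_j\gamma_j^2|P_0K_j|^2=|P_0Y|^2\leq\epsilon^2h^2 .
\end{equation}
Suppose $\rho_j>0$, and let $n\in V_j$ be a unit vector orthogonal to $L_j$. Its component Hermitian-orthogonal to $K_j$ has length $|P_0K_j|/\rho_j$, while $|\langle E_j,K_j\rangle_\C|=\rho_j|g_j|$. Therefore
\begin{equation}\label{eq:Ej}
 |E_j-P_0E_j|=|\langle E_j,n\rangle_\C|\leq|g_j|+|P_0K_j| .
\end{equation}
The coefficients of $K_j$ in $Y_t$, and of $E_j$ in $E$ and $X_t$, lie in $[0,\gamma_j]$. We combine \eqref{eq:P0Y} and \eqref{eq:Ej} by Minkowski's inequality, and then replace $P_0$ by $P$ at the cost of $\epsilon h$. This yields
\begin{equation}\label{eq:vectors}
 |PY_t|\leq2\epsilon h,\qquad|E-PE|\leq(2\epsilon+\sigma)h,\qquad|X_t-PX_t|\leq(2\epsilon+\sigma)h .
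\end{equation}

\emph{(b) The error terms.}
The multivector $E\wedge\Pi$ is a multiple of a unit simple vector whose plane contains $\Pi'$, and $|E\wedge\Pi|\leq|E-PE|$. By \eqref{eq:dGamma}, \eqref{eq:vectors} and Lemma \ref{lem:cousin},
\[
 |\iota_Ed\Gamma(\Pi)|\leq\frac{(2\epsilon+\sigma)(4\epsilon+\sigma+\sqrt2\,\delta)}{N-3}
 \leq\frac{(\frac92\delta+\sigma)(\frac{21}2\delta+\sigma)}{N-3}.
\]
By \eqref{eq:G}, the second term of \eqref{eq:xi} has comass at most $5hG=\sigma^2/N$. The last term of \eqref{eq:xi}, evaluated on $\Pi$, is at most $\frac{7\sigma}{5N}(\frac92\delta+\sigma)$.

\emph{(c) Conclusion.}
As $\sigma\leq1$, we have $(1-\frac15\sigma^2)(1-\delta^2)\leq1-\frac15(4\delta^2+\sigma^2)$. Adding the three errors and using $2\delta\sigma\leq\delta^2+\sigma^2$, we obtain
\begin{align*}
 \xi(\Pi)&\leq1-\frac{4\delta^2+\sigma^2}5+\frac{\frac{189}4\delta^2+\frac{213}{10}\delta\sigma+\frac{17}5\sigma^2}{N-3}\\
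 &\leq1-\Bigl(\frac15-\frac{15}{N-3}\Bigr)(4\delta^2+\sigma^2)\leq1 .
\end{align*}
Area minimization follows from Stokes' theorem for the $C^1$ form $\Psi$.
\end{proof}

To complete the proof of Theorem \ref{thm:pairs}, it remains to establish the two lemmas.

\begin{lemma}\label{lem:gap}
Let $\Pi'$ be a unit simple $2m$-vector in $V_1\oplus\cdots\oplus V_m\oplus\R$, with orthogonal projection $P$. There are complex lines $L_j\subset V_j$ such that the projection $P_0$ onto $\bigoplus L_j$ satisfies, in the operator norm,
\[
 |\Omega(\Pi')|\leq1-\tfrac15\|P-P_0\|^2 .
\]
\end{lemma}

\begin{proof}
Let $\beta_j$ be the restriction of $\omega_j$ to $\Pi'$. It has rank at most four, so $\beta_j=x\,e^{12}+x'e^{34}$ in some orthonormal coframe. Checking each degree of $\Lambda^*\R^4$ shows that $|\beta_j\wedge\eta|\leq|\beta_j||\eta|$ for every form $\eta$. Hence $|\Omega(\Pi')|\leq\prod_j|\beta_j|$.

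Let $Q_j$ be the compression of $P$ to $V_j$, let $J$ be the complex structure of $V_j$, and put $Q_j^\pm=\frac12(Q_j\pm J^{-1}Q_jJ)$. Then $Q_j^+$ is Hermitian, with eigenvalues $1\geq x_j\geq y_j\geq0$. Let $L_j$ be an eigenline for $x_j$. With real traces,
\[
 |\beta_j|^2=\tfrac12\tr(J^{-1}Q_jJQ_j)=\tfrac12\tr(Q_j^+)^2-\tfrac12\tr(Q_j^-)^2\leq x_j^2+y_j^2\leq\bigl(x_j+\tfrac12y_j\bigr)^2 .
\]
Also $\sum(x_j+y_j)=\frac12\sum\tr Q_j\leq m$. The inequality $x\leq e^{x-1}$ therefore gives
\[
 |\Omega(\Pi')|\leq\exp\sum_j\bigl(x_j+\tfrac12y_j-1\bigr)\leq\exp\Bigl(-\frac12\sum_j(1-x_j)\Bigr).
\]
The squared sines of the principal angles between $\Pi'$ and $\bigoplus L_j$ have sum $2m-\tr(PP_0)=2\sum(1-x_j)$, and the largest of them is $\|P-P_0\|^2$. The lemma follows because $e^{-x/4}\leq1-x/5$ on $[0,1]$.
\end{proof}

The next lemma is a quantitative form of the familiar first cousin principle.

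\begin{lemma}\label{lem:cousin}
Let $\Pi'$ and $P$ be as above, and let $\Sigma$ be a unit simple $(2m+2)$-vector whose plane contains $\Pi'$. For all vectors $X,Z$,
\[
 |(X^\flat\wedge Z^\flat\wedge\Omega)(\Sigma)|\leq|X||PZ|+|X-PX||Z|+|X||Z|\sqrt{1-\Omega(\Pi')^2}.
\]
\end{lemma}

\begin{proof}
With $Z'=Z-PZ$, write $X\wedge Z=X\wedge PZ+(X-PX)\wedge Z'+PX\wedge Z'$. The first two summands are estimated by $\|\Omega\|_*\leq1$. Contracting $\Sigma$ with $Z'$ and $PX$ gives $c\,\Pi''$, where $|c|\leq|X||Z|$ and $\Pi''$ arises from $\Pi'$ by replacing one vector of an orthonormal basis by a unit normal to $\Pi'$. Every $\cos\theta\,\Pi'+\sin\theta\,\Pi''$ is a unit simple vector, so $\Omega(\Pi')^2+\Omega(\Pi'')^2\leq1$.
\end{proof}

\section{Construction of competitors}\label{sec:competitors}

\subsection{Two sheets far from the axis}

By \cite{LawlorAngle,Nance}, a nonzero sum of two oriented $n$-planes is area-minimizing if and only if its characterizing angles satisfy $\beta_n\leq\beta_1+\cdots+\beta_{n-1}$. We need Lawlor's half of this theorem, in the following form:
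\begin{equation}\label{eq:Lawlor}
 0<\sum_j|\theta_j|<\pi\quad\Longrightarrow\quad\cur{\R^n}-\cur{e^{i\theta}\R^n}\text{ is not area-minimizing},
\end{equation}
where $e^{i\theta}=\operatorname{diag}(e^{i\theta_j})$. Indeed, if $|\theta_n|$ is the largest, the characterizing angles of this pair are $|\theta_1|,\ldots,|\theta_{n-1}|$ and $\pi-|\theta_n|$.

\begin{proof}[Proof of Theorem \ref{thm:angle}(1)]
Suppose that $\Delta(\bk)<\pi$. For a suitable $n$ with $\bk\cdot n$ odd, the convex piecewise linear function $s\mapsto\sum k_j|\mu_js-\pi n_j|$ has minimum less than $\pi$. The minimum is attained at a point $s_0$ where one summand vanishes, say the first. We have $s_0\neq0$ because $n\neq0$. Repeat each $n_j$ exactly $k_j$ times to get $\tilde n\in\Z^k$, and put $\theta=s_0\bla-\pi\tilde n$ and $O=\operatorname{diag}((-1)^{\tilde n_j})$. Then
\[
 e^{i\Lambda s_0}O=e^{i\theta},\qquad\det O=-1,\qquad\theta_1=0,\qquad\sum_j|\theta_j|<\pi .
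\]

For $(v,\tau)$ in the closed unit ball $B\subset\R^k\times\R$, consider
\[
 F\Bigl(R^2e_1+Rv,\ \frac\tau{\lambda_1R}\Bigr)
 \qquad\text{and}\qquad
 F\Bigl(O(R^2e_1+Rv),\ s_0+\frac\tau{\lambda_1R}\Bigr).
\]
For large $R$ these parametrize disjoint pieces of $\Hl$. The first parametrization preserves orientation and the second reverses it. Subtract $R^2e_1$ and divide by $R$. As $R\to\infty$, the resulting maps converge in $C^1(B)$ to
\[
 (v+i\tau e_1,\,0)\qquad\text{and}\qquad(e^{i\theta}v+i\tau e_1,\,0).
\]
The limits parametrize unit disks $B_1,B_2$ in two $(k+1)$-planes with angles $\theta_1,\ldots,\theta_k,0$.

There is an integral current $T$ with $\pr T=\pr(\cur{B_1}-\cur{B_2})$ and $\Mass(T)<2\Vol(B)$. For $\theta\neq0$ this is \eqref{eq:Lawlor}, and for $\theta=0$ we take $T=0$. The straight-line homotopy joins $\pr T$ to the boundary of the two rescaled pieces by a current of mass $o(1)$. The pieces have total volume $2\Vol(B)+o(1)$, so for large $R$ they do not minimize area.
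\end{proof}

\subsection{The borderline helicoids}

Let $\mu=(p,q)$ and $\bk=(q,p)$ as in Theorem \ref{thm:borderline}, so that $k=p+q$. By symmetry we may assume that $q$ is odd. We first find a competitor for the cone parametrized by $F_0(u,s)=e^{i\Lambda s}u$. It is modeled on the rotationally invariant special Lagrangian necks $\operatorname{Im}w^n=\text{const}$ of \cite[Section III.3]{HL}.

\begin{proof}[Proof of Theorem \ref{thm:borderline}]
We have $\sum\lambda_j=2pq$ and $\sum\lambda_j^2=pq(p+q)\geq3\max(p,q)^2$. This gives the value of $N(\bla)$ and, by Theorem \ref{thm:stability}, stability. The equality $\Delta(\bk)=\pi$ is \eqref{eq:two} below.

\smallskip\noindent\emph{Step 1: reduction to hypersurfaces of $\C^2$.}
For $w=(w_1,w_2)\in\C^2$ and $r_j=|w_j|$, put
\[
 W=w_1^q\bar w_2^{\,p},\qquad m=pr_1^2-qr_2^2,\qquad L=\sqrt{p^2r_1^2+q^2r_2^2},\qquad J=r_1^{q-1}r_2^{p-1}.
\]
Let $M=S^{q-1}\times S^{p-1}$, and define $\Phi:\C^2\times M\to\C^k$ by $\Phi(w,\omega)=(w_1\omega_1,w_2\omega_2)$. For a hypersurface $\Sigma\subset\C^2$, the Jacobian of $\Phi$ on $\Sigma\times M$ is $J$.

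Let $D_0=\{\operatorname{Im}W>0\}$. Up to a null set, $\pr D_0$ consists of $\Sigma_\pm=\{\pm W>0\}$. Since $p$ and $q$ are coprime, the formulas
\[
 w=(e^{ips}|u_1|,\,e^{iqs}|u_2|),\qquad\omega_j=u_j/|u_j|
\]
identify $\Sigma_+\times M$ with $\{(u,s):u_1\neq0,\ u_2\neq0,\ s\in\R/2\pi\Z\}$ and turn $\Phi$ into $F_0$. The involution $(w_1,\omega_1)\mapsto(-w_1,-\omega_1)$ preserves $\Phi$. As $q$ is odd, it exchanges $\Sigma_+$ and $\Sigma_-$ and changes the signs of both $\pr\cur{D_0}$ and $\cur M$. So it preserves their product, and the two halves have the same pushforward. For a ball $B\subset\C^2$ about the origin and the ball $U\subset\R^k$ of the same radius, we obtain
\begin{equation}\label{eq:cone}
\begin{gathered}
 \Phi_\#\bigl((\pr\cur{D_0}\mathbin{\llcorner}B)\times\cur M\bigr)=\pm F_{0\#}\cur{U\times[0,4\pi]},\\
 \Vol(M)\int_{\pr D_0\cap B}J=\int_{U\times[0,4\pi]}|\Lambda u|\,du\,ds .
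\end{gathered}
\end{equation}

\smallskip\noindent\emph{Step 2: lowering the weighted area.}
The map $(W,m):\C^2\to\C\times\R$ is proper. Where $W\neq0$, its fibers are the circles $(e^{ips}w_1,e^{iqs}w_2)$, of length $2\pi L$. The gradients of $\operatorname{Re}W$, $\operatorname{Im}W$ and $m$ are orthogonal, with lengths $JL$, $JL$ and $2L$. Write $x=\operatorname{Re}W$. The integral of $J$ over a graph $\operatorname{Im}W=y(x,m)$ is therefore
\begin{equation}\label{eq:area}
 \pi\iint\frac1L\sqrt{1+y_x^2+4y_m^2/J^2}\;dx\,dm .
\end{equation}
For fixed $m$, both $r_j$, and hence $L$, increase strictly with $|W|$.

Let $\chi(t)=\min\{1,\max\{0,2-|t|\}\}$, and for large $A$ take
\[
 y=\chi(x/A^k)^2\,\chi(m/A^2)^2 .
\]
The set $D_y=\{\operatorname{Im}W>y\}$ is semialgebraic, so it has locally finite perimeter, and it agrees with $D_0$ outside a compact set. Passing from $0$ to $y$ does not increase $1/L$ anywhere. On the square $|x|,|m|\leq1$, where $y=1$, it lowers $\iint L^{-1}$ by a positive amount independent of $A$.

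The gradient terms add at most $\pi\iint L^{-1}(\frac12y_x^2+2y_m^2/J^2)$ to \eqref{eq:area}. We show that this tends to zero; constants below depend only on $p,q$. Note that $\min(r_1,r_2)\leq|W|^{1/k}$. On the part of the graph where $\nabla y\neq0$ we have $|W|\leq3A^k$ and $|m|\leq2A^2$, and either $|x|\geq A^k$ or $|m|\geq A^2$. So $\max(r_1,r_2)$ and $L$ are comparable to $A$ there. It follows that
\[
 \iint\frac{y_x^2}L\leq CA^{-1}A^{-2k}A^{k+2}=CA^{1-k}.
\]
Next, $y_m^2\leq4A^{-4}y$, $y\leq\min(1,|W|)$, and $J^{-1}=r_1r_2/|W|\leq CA|W|^{1/k-1}$. Since $|W|\geq|x|$ and $k>2$,
\[
 \iint\frac{y_m^2}{LJ^2}\leq CA^{-3}\int_{|m|\leq2A^2}dm\int_\R\min\bigl(|x|^{2/k-1},|x|^{2/k-2}\bigr)dx\leq CA^{-1}.
\]

Fix $A$ large, and a ball $B$ containing $\overline{D_0\setminus D_y}$ in its interior. Replacing $D_0$ by $D_y$ in \eqref{eq:cone} gives, after a choice of sign, an integral current $T$ in $\C^k$ with
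\[
 \pr T=\pr F_{0\#}\cur{U\times[0,4\pi]},\qquad\Mass(T)<I:=\int_{U\times[0,4\pi]}|\Lambda u|\,du\,ds .
\]

\smallskip\noindent\emph{Step 3: return to the helicoid.}
The piece $P_R=F(RU\times[0,4\pi])$ has volume at least $IR^{k+1}$, and its boundary has volume $O(R^k)$. Vertical projection to $\{z=0\}$ carries $\pr P_R$ to the boundary of the dilate of $T$ by $R$. The vertical homotopy has mass at most $4\pi\Vol(\pr P_R)$. Thus $\pr P_R$ bounds an integral current of mass $\Mass(T)R^{k+1}+O(R^k)$, which is less than $\Vol(P_R)$ for large $R$.
\end{proof}

\section{Parity criterion for generalized helicoids}\label{sec:parity}

Let $\mathcal R=\{a\in\Z^\ell:a\cdot\mu=0\}$. Since $\sum\lambda_j=\bk\cdot\mu$, condition \eqref{eq:parity} says that some $a\in\mathcal R$ is congruent to $\bk$ modulo $2$.

\begin{proof}[Proof of Corollary \ref{cor:parity}]
Suppose that there is no such $a$. By linear algebra modulo $2$, there is $n\in\Z^\ell$ such that $\bk\cdot n$ is odd and $a\cdot n$ is even for all $a\in\mathcal R$. By Kronecker's theorem, $\pi n$ lies in the closure of $\R\mu+2\pi\Z^\ell$. Hence $\Delta(\bk)=0$, and $\Hl$ is not area-minimizing by Theorem \ref{thm:angle}(1).

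Suppose now that $a\in\mathcal R$, $a\equiv\bk\bmod2$, and $|a_j|\leq k_j-2$ for all $j$. If $\bk\cdot n$ is odd, then so is $a\cdot n$, and
\[
 \pi\leq|a\cdot(s\mu-\pi n)|\leq\sum_j(k_j-2)|\mu_js-\pi n_j| .
\]
Thus $\Delta(\bk-2)\geq\pi$. Choose one representative $a\in\mathcal R$ for each of the finitely many classes modulo $2$ that meet $\mathcal R$. By Theorem \ref{thm:angle}(2), any $k_0\geq6$ that is at least $|a_j|+2$ for all their entries has the required property.

For rationally independent $\mu_j$ we have $\mathcal R=\{0\}$, so $k_0=6$ works. For $\mu=(1,\ldots,\ell)$ with $\bk\cdot\mu$ even, choose $a_\ell,\ldots,a_1$ in turn so that $a_j\equiv k_j\bmod2$ and $|\sum_{l\geq j}la_l|\leq j$. Then $|a_j|\leq(2j+1)/j\leq3$. The number $a\cdot\mu$ is even and has absolute value at most $1$, so $a\in\mathcal R$. Again $k_0=6$ works.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
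If all $k_j$ are even, $\Hl$ is area-minimizing by Theorem \ref{thm:pairs} and is the entire graph \eqref{eq:graph}. If $k_1$, say, is odd, then \eqref{eq:parity} fails, so $\Hl$ is not area-minimizing. By \cite[Theorem 8.1]{TTWW}, $\Hl$ is an entire graph only if some real matrix $B$ satisfies $\det(\cos\Lambda s+B\sin\Lambda s)>0$ for all $s$. This is impossible, because $e^{i\Lambda s}$ comes arbitrarily close to $\operatorname{diag}(-I_{k_1},I_{k-k_1})$.
\end{proof}

Finally, we verify Table \ref{tab}. Let $\mu=(p,q)$ with $p,q$ coprime. If $k_1p+k_2q$ is odd, then \eqref{eq:parity} fails. If both $k_j$ are even, then $\Delta=\infty$. In the remaining case $\bk\equiv(q,p)\bmod2$, and $\bk\cdot n$ is odd exactly when $qn_1-pn_2$ is odd. Comparing the two break points of the sum in \eqref{eq:Delta}, its minimum over $s$ is $\pi|qn_1-pn_2|\min(c_1/q,c_2/p)$. The value $qn_1-pn_2=1$ occurs, so
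\begin{equation}\label{eq:two}
 \Delta(\bc)=\pi\min\Bigl(\frac{c_1}q,\frac{c_2}p\Bigr).
\end{equation}
By parity, $k_1>q$ implies $k_1-2\geq q$, and $k_2>p$ implies $k_2-2\geq p$. The entries of the table now follow from Theorems \ref{thm:angle} and \ref{thm:borderline}.

\begin{thebibliography}{99}

\bibitem{BDJ}
J.~L.~M. Barbosa, M. Dajczer, and L.~P.~M. Jorge,
Minimal ruled submanifolds in spaces of constant curvature,
\emph{Indiana Univ. Math. J.} \textbf{33} (1984), 531--547.

\bibitem{Bryant}
R.~L. Bryant,
Some remarks on the geometry of austere manifolds,
\emph{Bol. Soc. Brasil. Mat. (N.S.)} \textbf{21} (1991), 133--157.

\bibitem{CJZ}
H. Cui, X. Jiao, and H. Zhu,
Real determinantal and Segre varieties: stability and area minimization,
arXiv:2611.23980.

\bibitem{dCP}
M.~P. do Carmo and C.~K. Peng,
Stable complete minimal surfaces in $\R^3$ are planes,
\emph{Bull. Amer. Math. Soc. (N.S.)} \textbf{1} (1979), 903--906.

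\bibitem{FCS}
D. Fischer-Colbrie and R. Schoen,
The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature,
\emph{Comm. Pure Appl. Math.} \textbf{33} (1980), 199--211.

\bibitem{HL}
R. Harvey and H.~B. Lawson, Jr.,
Calibrated geometries,
\emph{Acta Math.} \textbf{148} (1982), 47--157.

\bibitem{KL}
M. Kerckhove and G.~R. Lawlor,
A family of stratified area-minimizing cones,
\emph{Duke Math. J.} \textbf{96} (1999), 401--424.

\bibitem{LawlorAngle}
G.~R. Lawlor,
The angle criterion,
\emph{Invent. Math.} \textbf{95} (1989), 437--446.

\bibitem{LawlorCriterion}
G.~R. Lawlor,
A sufficient criterion for a cone to be area-minimizing,
\emph{Mem. Amer. Math. Soc.} \textbf{91} (1991), no.~446.

\bibitem{Nance}
D. Nance,
Sufficient conditions for a pair of $n$-planes to be area-minimizing,
\emph{Math. Ann.} \textbf{279} (1987), 161--164.

\bibitem{TTWWgraphs}
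C.-J. Tsai, M.-P. Tsui, J. Wan, and M.-T. Wang,
Constructing entire minimal graphs by evolving planes,
\emph{Calc. Var. Partial Differential Equations} \textbf{65} (2026), article no.~196.

\bibitem{TTWW}
C.-J. Tsai, M.-P. Tsui, J. Wan, and M.-T. Wang,
Stability and area-minimizing property of higher-dimensional helicoids,
arXiv:2609.11481.

\end{thebibliography}
\end{document}
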